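# Cosmological phase transitions at four loops: perturbation theory past the Linde barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** The thermodynamics of first-order transitions in three-dimensional gauge-Higgs theories is known to N⁴LO in the ratio $x$ of scalar to gauge coupling. We determine every logarithm of the next two orders, N⁵LO and N⁶LO, in the critical mass and both scalar condensates, for SU(2) and U(1). The main input is the four-loop divergence of the vacuum energy, which we derive in closed form for a scalar in any representation. The non-logarithmic terms are not computed, and for SU(2) they are non-perturbative. At N⁵LO, however, they cancel from one combination of the three observables. We obtain that combination completely, one order beyond the accepted limit of perturbation theory.

## I. Introduction

A first-order transition in the early universe could source gravitational waves and drive baryogenesis. Its equilibrium properties follow from a three-dimensional effective field theory (3D EFT) [1,2]. When vector bosons generate the barrier, the expansion parameter is $x=\lambda_3/g_3^2$ [3,4].

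Ekstedt, Gould and Löfgren computed three orders of this expansion [4]. Ekstedt, Schicho and Tenkanen added the relative orders $x^2$ (N³LO) and $x^{5/2}$ (N⁴LO) [5]. Later work has refined the matching onto the EFT [6] without extending this series. At relative order $x^3$ (N⁵LO), the confining magnetic sector of the symmetric phase contributes. This is the Linde problem [7].

Hot QCD shows that the logarithm at this order remains calculable [8,9], and the full $g^6$ Yang–Mills pressure has now been assembled [10,11]. Some N⁵LO logarithms of the Higgs potential were inferred in [5] from the running mass, but the four-loop running of the vacuum energy was left out. That running is known for an adjoint scalar [9]. Chala, Gil and López Miras recently computed the corresponding counterterm for the bosonic Standard Model [11].

This article contains three results:

1. the four-loop $g_3^6$ vacuum divergence for an arbitrary scalar representation;
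2. all logarithms of relative order $x^3$ and $x^{7/2}$ in the critical mass and the condensates;
3. an observable whose N⁵LO term is perturbative and fully determined.

Section II constructs the free energies, and sec. III derives the critical mass and condensates. Section IV treats the fully determined observable, and sec. V concludes. Appendix A contains the four-loop calculation and appendix B the Abelian results.

## II. Four-loop computation

In $d=3-2\epsilon$ dimensions, the action is

$$
S_3=\int_{\bf x}\Big[\tfrac14F^a_{ij}F^a_{ij}+|D_i\Phi|^2+m_3^2\Phi^\dagger\Phi+\lambda_3(\Phi^\dagger\Phi)^2\Big].\tag{1}
$$

We set $g_3=1$, so that $x=\lambda_3$ and $y=m_3^2$. The group has dimension $d_A$ and Casimir $C_A$. The complex scalar has dimension $d_R$, Casimir $C_R$ and index $T_R$.

With $t_3=\ln\bar\mu_3$, the exact $\overline{\rm MS}$ running of the mass is [1,5]

$$
\beta_y=\partial_{t_3}y=\frac{B_0+B_1x+B_2x^2}{(4\pi)^2},\tag{2}
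$$

$$
B_0=C_R\big(3C_R-\tfrac72C_A+T_R\big),\qquad B_1=-4C_R(d_R+1),\qquad B_2=4(d_R+1).
$$

### Vacuum running

In either phase, the minimally subtracted free-energy density obeys

$$
\frac{dF}{dt_3}=\frac{2d_AT_R\,y}{(4\pi)^2}-\frac{\kappa_\Phi+\kappa_G+O(x)}{(4\pi)^4}.\tag{3}
$$

Graphs without scalars give $\kappa_G$. Pure Yang–Mills theory with coupling $g_M$ has [8]

$$
F_G=-\frac{\kappa_G\,g_M^6}{(4\pi)^4}\Big[\ln\frac{\bar\mu_3}{g_M^2}+{\rm const}\Big],\qquad
\kappa_G=d_AC_A^3\Big(\frac{43}{12}-\frac{157\pi^2}{768}\Big),\tag{4}
$$

where the constant is non-perturbative.

The graphs with scalars are evaluated in appendix A and listed in table I. Their sum is

$$
\begin{aligned}
\frac{\kappa_\Phi}{d_AT_R}={}&C_R^2\Big(22-\frac{53\pi^2}{24}\Big)+C_RC_A\Big(\frac{35\pi^2}{24}-\frac52\Big)+C_A^2\Big(\frac43-\frac{57\pi^2}{128}\Big)\\
&+C_RT_R\Big(1-\frac{\pi^2}{4}\Big)+C_AT_R\Big(\frac13+\frac{17\pi^2}{192}\Big)-\frac{\pi^2}{96}T_R^2 .
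\end{aligned}\tag{5}
$$

**Table I.** Contributions to $\kappa_\Phi/(d_AT_R)$. The first row also supplies the $T_R^2$ term.

| Class | $C_R^2$ | $C_RC_A$ | $C_A^2$ | $C_RT_R$ | $C_AT_R$ |
|---|---|---|---|---|---|
| Three insertions | $\frac{2\pi^2}3$ | 0 | $-\frac{49\pi^2}{128}$ | 0 | $\frac{7\pi^2}{64}$ |
| Two insertions | 8 | $\frac{17}3$ | $-5$ | $-\frac43$ | $\frac56$ |
| One insertion | $-4-\frac{3\pi^2}2$ | $-\frac76+\frac{9\pi^2}8$ | $7-\frac{\pi^2}{16}$ | $\frac73-\frac{\pi^2}4$ | $-\frac{19}{12}+\frac{\pi^2}{16}$ |
| Squared vertices | $33-\frac{9\pi^2}4$ | $-31+2\pi^2$ | $\frac{259}{48}-\frac{35\pi^2}{96}$ | 0 | $\frac{13-\pi^2}{12}$ |
| Doubled triangle | $-2\pi^2$ | $\frac{3\pi^2}2$ | $-\frac{\pi^2}2$ | 0 | 0 |
| Tetrahedron with a double edge | $8+\frac{7\pi^2}4$ | $5-\frac{41\pi^2}{16}$ | $-\frac12+\frac{37\pi^2}{32}$ | 0 | 0 |
| Wheel | $-14$ | $\frac{11}2+\frac{13\pi^2}{12}$ | $-\frac{17}{16}-\frac{41\pi^2}{48}$ | 0 | 0 |
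| Non-planar | $-9+\frac{9\pi^2}8$ | $\frac{27}2-\frac{27\pi^2}{16}$ | $-\frac92+\frac{9\pi^2}{16}$ | 0 | 0 |

A real adjoint scalar corresponds to $C_R=C_A$ and $T_R=C_A/2$. Equation (5) then gives $d_AC_A^3\big(\frac{43}4-\frac{491}{768}\pi^2\big)$. This is exactly the result of [9], which is not an input to our derivation.

For the SU(2) doublet,

$$
\kappa_\Phi=22-\frac{81\pi^2}{64},\qquad \kappa_G=86-\frac{157\pi^2}{32}.\tag{6}
$$

This special case falls within the scope of the counterterm of [11], so we claim no priority for it. We have not compared the two expressions.

### Symmetric phase

Near the transition, $m=\sqrt y\sim x^{-1/2}$ is large and the scalar can be integrated out, as in [12]. The free energy is $F_G$ plus a perturbative part whose only logarithm is $\ell=\ln(\bar\mu_3/2m)$. The one-loop polarization fixes $g_M^2=1-T_R/(24\pi m)+\dots$. Higher-dimensional magnetic operators first contribute at order $m^{-3}$ [8].

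The terms up to N⁴LO are [5]

$$
F_{\rm sym}=-\frac{d_Rm^3}{6\pi}+\frac{d_AT_Rm^2}{(4\pi)^2}\Big(2\ell+\frac32\Big)+\frac{m\,(F_3+d_RB_0\ell)}{(4\pi)^3}+\dots,\tag{7}
$$

with $F_3=\frac{257}{32}+\frac38\pi^2+\frac54\ln2$ for the doublet.

Let $\simeq$ denote equality up to terms free of large logarithms. Inserting (2), (4) and (7) into (3) and integrating in $\ell$ gives

$$
(4\pi)^4F_{\rm sym}\big|_{\rm N^5LO}\simeq-d_AT_RB_0\big(\ell^2+\tfrac12\ell\big)-\kappa_\Phi\ell-\kappa_G\ln\bar\mu_3,\tag{8}
$$

$$
F_{\rm sym}\big|_{\rm N^6LO}\simeq\frac{d_RB_1x\,m\ell}{(4\pi)^3}
-\frac{d_RB_0^2(\ell^2-2\ell)+2B_0F_3\ell-2\kappa_GT_R\ln 2m}{4(4\pi)^5m}.\tag{9}
$$

No five-loop integral is needed in (9), because the vacuum counterterm is polynomial in $y$ and has no term of this order.

### Broken phase

The leading potential is

$$
V_{\rm LO}=\tfrac12y\phi^2+\tfrac14x\phi^4-\frac{\nu}{8\pi}\phi^3,
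$$

with $\nu=\frac12$ for SU(2). The vector mass scales as $m_A\sim x^{-1}$. Below it, the only physical state is the Higgs boson, with $m_h\sim x^{-1/2}$. The low-energy theory therefore contains one real scalar.

A loop at the scale $m_A$ costs a factor $x$, as does a pair of extra derivatives. A Higgs loop costs $x^{3/2}$. For $\bar\mu_3\propto1/x$ the matching coefficients contain no large logarithms, so these can only come from divergences of Higgs loops.

One-loop integrals have no poles at $d=3$, and three Higgs loops first enter at relative order $x^{9/2}$. At two loops, corrections to the leading vertices are of relative order $x^4$. Through N⁶LO, the only source of a large logarithm is thus the sunset graph with the leading cubic coupling:

$$
F_{\rm bro}\big|_{\rm N^5LO}\simeq-\frac{(V_{\rm LO}''')^2}{12(4\pi)^2}\ln\frac{\bar\mu_3}{m_h},\qquad F_{\rm bro}\big|_{\rm N^6LO}\simeq0.\tag{10}
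$$

Equations (8) and (10) amend the N⁵LO expressions of [5]. Those lack $\kappa_\Phi$ and $\kappa_G$, and they use the tree-level cubic coupling. Both terms of $V_{\rm LO}'''=6x\phi-3\nu/(4\pi)$ are of order one.

### Free-energy difference

We rescale by the leading critical values,

$$
y=\eta\,y_0,\qquad y_0=\frac{\nu^2}{2(4\pi)^2x},\qquad \phi=\frac{\nu\varphi}{4\pi x}.
$$

The leading minimum is $\varphi=\frac14(3+\sqrt{9-8\eta})$. We work at the scale $\bar\mu_3=\mu_*$ where the NLO correction to the critical mass vanishes. For SU(2) [5],

$$
\mu_*=\frac{e^{-11/34}(3/2)^{21/17}}{8\pi x}.\tag{11}
$$

Two large logarithms remain:

$$
L=\ln\frac{\mu_*}{2\sqrt{y_0}}=-\tfrac12\ln x+{\rm const},\qquad L_G=\ln\mu_*=-\ln x+{\rm const}.\tag{12}
$$

We also define

$$
b_i=-\frac{2B_i}{\nu^2},\quad \gamma=\frac{4d_AT_R}{\nu^2},\quad \zeta=\frac3{\nu^2},\quad \sigma=\frac{\sqrt2d_R}{\nu},\quad k_{\Phi,G}=\frac{4\kappa_{\Phi,G}}{\nu^4},
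$$

$$
H=\tfrac14\sigma b_0^2(L^2-2L)-\frac{\sqrt2\,b_0F_3}{\nu^3}L-\frac{k_GT_R}{\sqrt2\,\nu}(L_G-L).\tag{13}
$$

The difference $\Delta F=F_{\rm bro}-F_{\rm sym}$ then reads

$$
\Delta F=\frac{y_0^2}{x}\Big[f_0+\sum_{n\ge1}x^{(n+1)/2}f_n\Big],
$$

where $n$ labels N$^n$LO. The first three coefficients follow from the potentials of [4,5], and the rest from (7)–(10) with $\ell=L-\frac12\ln\eta$:

$$
\begin{aligned}
f_0&=\eta\varphi^2-2\varphi^3+\varphi^4,\qquad f_1=-b_0\varphi^2\ln\varphi,\\
f_2&=\frac{\sqrt2}{3\nu}\big[2d_R\eta^{3/2}-(3\varphi-2\eta)^{3/2}\big],\\
f_3&\simeq-\gamma\eta L,\qquad f_4\simeq\sigma b_0\sqrt\eta\,L,\\
f_5&\simeq-\tfrac12\gamma b_0\big(L^2-L\ln\eta+\tfrac12L\big)+k_\Phi L+k_GL_G-\zeta(2\varphi-1)^2L,\\
f_6&\simeq\sigma b_1\sqrt\eta\,L+\eta^{-1/2}\big(H-\tfrac14\sigma b_0^2L\ln\eta\big).
\end{aligned}\tag{14}
$$

The omitted terms depend on $\eta$ alone.

## III. Results for the critical mass and scalar condensates

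The critical mass solves $\Delta F=0$, and the condensate jumps are $\partial_y\Delta F$ and $\partial_x\Delta F$. We normalize them as

$$
y_{\rm c}=y_0\,\eta_{\rm c},\qquad \Delta\langle\Phi^\dagger\Phi\rangle_{\rm c}=\frac{y_0}{x}\,c,\qquad \Delta\langle(\Phi^\dagger\Phi)^2\rangle_{\rm c}=\frac{y_0^2}{x^2}\,q,\tag{15}
$$

and expand $\eta_{\rm c}=1+\sum_nx^{(n+1)/2}\eta_n$, and likewise $c$ and $q$.

Primes now denote $\eta$-derivatives. At $\eta=1$ we have $f_0=f_1=0$ and

$$
(f_0',f_0'',f_0''')=(1,-2,-6),\qquad f_1'=f_1''=b_0,
$$

$$
f_2=\frac{\sqrt2(2d_R-1)}{3\nu},\qquad f_2'=\frac{2d_R+5}{\sqrt2\,\nu},\qquad f_2''=\tfrac34f_2 .
$$

The condition $\Delta F=0$ gives $\eta_1=0$, $\eta_2=-f_2$, $\eta_3\simeq\gamma L$ and $\eta_4\simeq-\sigma b_0L$. At the next two orders,

$$
\begin{aligned}
\eta_5&\simeq-f_5-f_1'\eta_3,\\
\eta_6&=-f_6-f_1'\eta_4-f_2'\eta_3-f_3'\eta_2-f_0''\eta_2\eta_3,\\
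c_5&\simeq f_5'+f_0''\eta_5+f_1''\eta_3,\\
c_6&\simeq f_6'+f_0''\eta_6+f_1''\eta_4+(f_2''+f_0'''\eta_2)\eta_3 .
\end{aligned}\tag{16}
$$

The quartic condensate follows from the Clausius–Clapeyron relation $\partial_x\Delta F=-(\partial_xy_{\rm c})_{\bar\mu_3}\,\partial_y\Delta F$. Since $\mu_*\propto1/x$, this becomes

$$
q=c\,\big[(1-x\partial_x)\eta_{\rm c}+b_0x+b_1x^2+b_2x^3\big].\tag{17}
$$

Substituting (14), we find at N⁵LO

$$
\begin{aligned}
\eta_5&\simeq\tfrac12\gamma b_0L^2-\big(k_\Phi-\zeta+\tfrac34\gamma b_0\big)L-k_GL_G,\\
c_5&\simeq-\gamma b_0L^2+(2k_\Phi+2\zeta+3\gamma b_0)L+2k_GL_G,\\
q_5&\simeq-2\gamma b_0L^2+(4k_\Phi+\gamma b_0)L+4k_GL_G,
\end{aligned}\tag{18}
$$

and at N⁶LO

$$
\begin{aligned}
\eta_6&\simeq-H+\big[\sigma(b_0^2-b_1)-\gamma(f_2'+3f_2)\big]L,\\
c_6&\simeq\tfrac32H+\big[\sigma(\tfrac52b_1-\tfrac{13}4b_0^2)+\gamma(2f_2'+\tfrac{51}4f_2)\big]L,\\
q_6&\simeq4H+\big[\sigma(5b_1-2b_0^2)+\gamma(\tfrac72f_2'+\tfrac{67}4f_2)\big]L .
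\end{aligned}\tag{19}
$$

For the SU(2) doublet, $(b_0,b_1,b_2)=(\frac{51}2,72,-96)$, $\gamma=24$, $\zeta=12$ and $\sigma=4\sqrt2$. The result is

$$
\boxed{\begin{aligned}
\eta_5&\simeq306L^2-(1855-81\pi^2)L-(5504-314\pi^2)L_G,\\
c_5&\simeq-612L^2+(4676-162\pi^2)L+2(5504-314\pi^2)L_G,\\
q_5&\simeq-1224L^2+(6244-324\pi^2)L+4(5504-314\pi^2)L_G,\\[1mm]
\eta_6&\simeq-H+1953\sqrt2\,L,\\
c_6&\simeq\tfrac32H-\tfrac{26757}4\sqrt2\,L,\\
q_6&\simeq4H-2202\sqrt2\,L,
\end{aligned}}\tag{20}
$$

where

$$
\frac H{\sqrt2}=\frac{2601}4L^2-\Big(\frac{23511}8+\frac{153}2\pi^2+255\ln2\Big)L-(2752-157\pi^2)(L_G-L).
$$

Each line of (20) is exact up to an $x$-independent number.

Other scales follow from exact running. The critical mass runs with $\beta_y$, and the quadratic condensate is invariant. The quartic condensate runs at the rate $-(\partial_x\beta_y)\Delta\langle\Phi^\dagger\Phi\rangle_{\rm c}$.

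As a check, the same algebra gives $(\eta_3,c_3,q_3)\simeq(1,-3,-4)\gamma L$ and $(\eta_4,c_4,q_4)\simeq(-1,\frac52,4)\sigma b_0L$. These reproduce the N³LO and N⁴LO logarithms of [5] for SU(2). The quartic condensate quoted there corresponds to $\bar\mu_3=g_3^2$.

## IV. Impact on precision tests

The unknown N⁵LO constant shifts $y_{\rm c}$ by a multiple of $x^2$. It therefore drops out of $2y_{\rm c}-x\,\partial_xy_{\rm c}$. The slope in this expression is a ratio of condensates, which suggests defining, at $\bar\mu_3=\mu_*$,

$$
\Omega=\frac1{y_0}\bigg[2y_{\rm c}+x\,\frac{\Delta\langle(\Phi^\dagger\Phi)^2\rangle_{\rm c}}{\Delta\langle\Phi^\dagger\Phi\rangle_{\rm c}}\bigg].\tag{21}
$$

All three ingredients can be measured on the lattice at a single value of $x$ [13].

By (17), $\Omega=(3-x\partial_x)\eta_{\rm c}+b_0x+b_1x^2+b_2x^3$. The coefficient of $x^3$ is $b_2-x\partial_x\eta_5$, which involves only the logarithms of $\eta_5$. Hence, with no undetermined constant,

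$$
\boxed{\Omega_5=\tfrac12\gamma b_0L-\tfrac12\big(k_\Phi-\zeta+\tfrac34\gamma b_0\big)-k_G+b_2 .}\tag{22}
$$

For SU(2), taking the lower-order constants from [5],

$$
\begin{aligned}
\Omega={}&3+\tfrac{51}2x-3\sqrt2\,x^{3/2}+(24L-220.36)\,x^2-\sqrt2\,(51L-97.17)\,x^{5/2}\\
&+\Big(306L-\frac{13055-709\pi^2}2\Big)x^3+\Big(\frac H2-\frac{6507}4\sqrt2\,L\Big)x^{7/2}+O(x^{7/2}).
\end{aligned}\tag{23}
$$

The second line is new, and the remainder carries no logarithm at order $x^{7/2}$.

The new terms matter numerically. At $x=0.02$, the N³LO, N⁴LO and N⁵LO contributions to $\Omega$ are $-0.071$, $+0.0005$ and $-0.020$. The N⁴LO term is therefore a poor estimate of the truncation error.

The quadratic condensate, which dominates the latent heat, behaves similarly. At $x=0.01$ its N⁵LO logarithms are $+1.1\%$ of the leading term, against $-0.2\%$ at N⁴LO. This figure is only indicative, since replacing $L_G$ by $L_G-\ln4$ lowers it by $0.7$ percentage points.

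## V. Discussion

The Linde problem makes one number at N⁵LO non-perturbative, and it leaves the rest of that order calculable. We have determined all logarithms through N⁶LO and the complete N⁵LO term of $\Omega$.

We have not determined the N⁵LO constants of the three observables separately. Their individual errors are now $O(x^3)$, down from $O(x^3\ln^2x)$, while the error of $\Omega$ is $O(x^{7/2})$. All statements concern the theory (1) at small $x$. Higher-dimensional operators [6] are a separate correction.

*Outlook.* Fixing the remaining N⁵LO constants requires the finite parts of the massive graphs in both phases, together with the constant in (4) for SU(2). Because (5) holds for any representation, it also supplies the four-loop gauge input for other dark-sector transitions.

## Appendix A: The four-loop vacuum divergence

Notation in this appendix is local. We abbreviate $C=C_R$, $N=C_A$ and $T=T_R$.

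### 1. Organization

We set $m_3=\lambda_3=0$ and use Feynman gauge. The scalar vertices of $-S_3$ are $(p+p')_iT^a$ and $-\delta_{ij}\{T^a,T^b\}$. The three-gluon vertex is $if^{abc}[\delta_{ij}(k_1-k_2)_k+{\rm cyclic}]$.

A graph has *residue* $R$ if its simple pole in $-F$ is $d_AT\,R/[8\epsilon(4\pi)^4]$. Then $\kappa_\Phi=d_AT\sum R$. Terms in $R$ proportional to $1/T$ belong to $\kappa_G$ and are dropped.

Following [14], we separate graphs with self-energy insertions from two-particle-irreducible skeletons. An $l$-loop subgraph with $n$ legs has degree of divergence $4-n-l$, and the one-loop three-point divergence vanishes by angular symmetry. Skeletons thus have no subdivergences, and their residues can be computed at $d=3$.

Four of the eight skeleton topologies combine into $\frac1{12}\Gamma_1\cdot\Gamma_1$, where $\Gamma_1$ is the one-loop three-point vertex. The other four are the last four rows of table I.

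### 2. Self-energy insertions

Let $B(p)=\int_l[l^2(l+p)^2]^{-1}$, which equals $1/(8p)$ at $d=3$. One insertion multiplies a scalar, transverse gluon or ghost propagator by $zB$, with

$$
z_\Phi=2C,\qquad z_A=\frac{(3d-2)N/2-T}{d-1},\qquad z_c=\frac N2 .
$$

We regulate the infrared by requiring $p>1$ on dressed lines. We normalize the measure so that $(4\pi)^2\int_pB/p^2=\int dp\,p^{-1-4\epsilon}$. This only rescales $\bar\mu_3$ and leaves counterterms unchanged. Since $z_\Phi$ is independent of $d$, the mass-counterterm graph is a pure double pole and does not affect $R$.

*Three insertions.* The integral $\int_pB^3$ supplies a factor $\pi^2/4$, so

$$
R=\frac{\pi^2}{12}\big(8C^2+z_A^3/T\big).
$$

*Two insertions.* These have the form $\int_{p,q}B(p)B(q)\,h/(p^2q^2)$. Let $k$ be the third momentum and $\theta$ the angle between $\bf p$ and $\bf q$. The two-loop vacuum graphs give

$$
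\begin{aligned}
h_{\Phi\Phi}&=2C^2\big[2(p^2+q^2)/k^2-1\big],\\
h_{\Phi A}&=2Cz_A\big[4p^2\sin^2\theta/k^2-(d-1)\big],\\
h_{cA}&=-\frac{N^2z_A}{2T}\,\frac{p^2\sin^2\theta}{k^2},\\
h_{AA}&=\frac{Nz_A^2}{4T}\Big\{\big[2(d-1)+(4d-6)\sin^2\theta\big]\frac{p^2+q^2}{k^2}+\sin^2\theta-(d-1)-\frac{(d-1)^3}d\Big\}.
\end{aligned}
$$

Let $Q(d)$ be the sum of the limits of the angular average of $h$ for $p\ll q$ and $p\gg q$. These limits contribute $Q(d)/(32\epsilon^2)$, so

$$
R=-\tfrac12Q'(3)+I .
$$

Here $I$ is the integral of the angular average over $\ln(p/q)$, with the appropriate limit subtracted on each side of $p=q$. It equals $2$ for $(p^2+q^2)/k^2$ and $\frac29$ for $p^2\sin^2\theta/k^2$. This gives the second row of table I.

*One insertion.* We need the two-loop skeleton self-energies at $p^2=1$. Define

$$
D_{1,\dots,5}=l^2,\ (l+p)^2,\ r^2,\ (r+p)^2,\ (l-r)^2,\qquad [n]=(4\pi)^2\int_{l,r}\frac{n}{D_1\cdots D_5}.
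$$

One-loop integrations and integration by parts [15] give, up to $O(\epsilon)$,

$$
\begin{gathered}
\mathcal S=[D_1D_4]=\frac1{4\epsilon}+1,\qquad \mathcal X=[D_1]=-\frac1{4\epsilon}+1,\qquad \mathcal Y=[D_1^2]=-\frac1{4\epsilon},\\
\mathcal K=[1]=-\frac1{2\epsilon},\qquad \mathcal B=[D_5]=-2[D_5^2]=\frac{\pi^2}4 .
\end{gathered}
$$

All other monomials of degree at most two follow by symmetry or are scaleless.

Cutting a scalar line of the three-loop skeletons gives

$$
\begin{aligned}
\Sigma={}&C(C-\tfrac N2)(\mathcal K-2\mathcal X+6\mathcal Y+7\mathcal S+\tfrac32\mathcal B)
+\tfrac{CN}2(-2\mathcal K+8\mathcal X-5\mathcal Y+\tfrac14\mathcal B)\\
&+C(2C-\tfrac N2)\big[(d-\tfrac92)\mathcal S-\tfrac32\mathcal X-\tfrac94\mathcal B\big].
\end{aligned}
$$

The three terms come from crossed gluons, a three-gluon vertex, and seagull vertices. Cutting a gluon line gives the trace

$$
\begin{aligned}
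\Pi_{ii}={}&T(C-\tfrac N2)(2\mathcal K-12\mathcal X+4\mathcal Y+4\mathcal S+4\mathcal B)+TN(-\tfrac12\mathcal K+2\mathcal X-5\mathcal Y+\mathcal B)\\
&+T(2C-\tfrac N2)\big[(2d-9)\mathcal S+3\mathcal X\big]\\
&+N^2\big[\tfrac{5-2d}8(\mathcal K-4\mathcal X+4\mathcal Y-\tfrac12\mathcal B)+\tfrac94(d-1)(2\mathcal S+\mathcal B)\big]\\
&+N^2(d-1)\big[\tfrac32d\,\mathcal S-\tfrac{27}8(4\mathcal S+\mathcal B)\big]\\
&-\tfrac18N^2(\mathcal K-4\mathcal X-4\mathcal Y+\tfrac52\mathcal B).
\end{aligned}
$$

The last three lines come from the gluon tetrahedron, four-gluon vertices, and ghosts.

The full self-energy is transverse. The longitudinal skeleton part therefore cancels that of the one-loop graphs with one dressed line:

$$
\Pi_L=-\tfrac43TC\,\mathcal S-Nz_A\big[\tfrac{2d+3}6\mathcal S-\tfrac12\mathcal X\big]+N^2\big(\tfrac1{12}\mathcal S-\tfrac14\mathcal X\big).
$$

The remaining momentum integral is exactly $1/(8\epsilon)$. The third row of table I is thus the $\epsilon^0$ term of

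$$
2\Sigma+\frac{z_A}{2T}(\Pi_{ii}-\Pi_L).
$$

Two checks are available here. The pole of $\Pi_L$ is one third of that of $\Pi_{ii}$, as locality requires. The double poles of rows two and three sum to $2B_0/(32\epsilon^2)$, as required by (2).

### 3. Squared vertices

For a triangle with sides $p,q,k$, set $k=1$ and define

$$
s=p+q,\quad t=q-p,\quad S=s+1,\quad \alpha=s^2-1,\quad\beta=1-t^2,\quad w=\alpha+\beta .
$$

Since $\int_{\bf p,q}=(8\pi^4)^{-1}\int pqk\,dp\,dq\,dk$, the integral $\int_{\bf p,q}h/(64p^2q^2k^2)$ of a scale-invariant $h$ has residue $\frac12\langle h\rangle$. For $h$ even in $t$,

$$
\langle h\rangle=4\int_1^\infty ds\int_0^1dt\,\frac hw .\tag{A1}
$$

All integrands below are rational, and the integrals are elementary.

Consider a one-loop triangle with denominators $(l-X_i)^2$. Let $a_i$ be the side opposite $X_i$, $S$ the perimeter and $A$ the area. The scalar integral is $1/(8a_1a_2a_3)$ [16]. For tensor integrals, write $l=\sum\omega_iX_i+\xi$ with Feynman parameters $\omega_i$ and isotropic $\xi$. The normalized moments, with $\xi_n$ a single component, are

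$$
\overline{\omega_1}=\frac{a_1}S,\quad\overline{\omega_1\omega_2}=\frac{a_1a_2}{2S^2},\quad\overline{\omega_1\omega_2\omega_3}=\frac{a_1a_2a_3}{4S^3},\quad
\overline{\xi_n^2\omega_1}=\frac{a_1a_2a_3(S+a_1)}{8S^2}.
$$

*Scalar-gluon vertex.* Let ${\bf P}={\bf p}+{\bf q}$ and ${\bf k}={\bf q}-{\bf p}$. The one-loop vertex is $\frac18T^a(C\Lambda_C+\frac N2\Lambda_N)$. Decompose $\Lambda=\Lambda^T{\bf P}_\perp+\Lambda^L\hat{\bf k}$, where ${\bf P}_\perp^2=\alpha\beta$. The two triangles and the seagull bubbles sum to

$$
\begin{aligned}
\Lambda_C^T&=-\frac2w\Big[S+\frac{2+\beta}S\Big],&\Lambda_C^L&=-2t,\\
\Lambda_N^T&=\frac1w\Big[S+2+4\beta+\frac{4-\beta}S\Big],&\Lambda_N^L&=\frac tw(s^2+t^2+2s-4st^2).
\end{aligned}
$$

The longitudinal parts satisfy the Ward and Slavnov–Taylor identities. Equation (A1) gives

$$
\langle\Lambda_C^2\rangle=132-9\pi^2,\qquad\langle\Lambda_C\cdot\Lambda_N\rangle=8\pi^2-124,\qquad\langle\Lambda_N^2\rangle=149-10\pi^2 .
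$$

The residue is $\frac14\langle(C\Lambda_C+\frac N2\Lambda_N)^2\rangle$.

*Three-gluon vertex.* Define, cyclically, $k_1=X_2-X_3$, $v_1=2X_1-X_2-X_3$ and $J_1=2l-X_2-X_3$. Each vector carries the index of its leg. The tree vertex is $\sum_{\rm cyc}\delta_{12}v_3$, and its correction is $\frac18(TW_\Phi+NW_G)$.

The scalar loop is $W_\Phi=\overline{J_1J_2J_3}/(a_1a_2a_3)$. Let $e_i$ be the inward unit normal of side $i$, $n$ the normal to the plane, and $\mathbb P$ the transverse projector. Then $W_\Phi$ is fixed by

$$
\begin{gathered}
W_\Phi(e_1,e_2,e_3)=-A\Big[\frac{\sum a_i^2}{a_1a_2a_3S}+\frac2{S^2}\Big],\qquad W_\Phi(e_1,n,n)=\frac{2A(S+a_1)}{a_1S^2},\\
k_1\cdot W_\Phi=\tfrac12\big[a_2\mathbb P(k_2)-a_3\mathbb P(k_3)\big].
\end{gathered}
$$

The gluon and ghost triangles and the four-gluon bubbles sum to

$$
\begin{gathered}
2W_G=W_\Phi+\sum_{\rm cyc}\delta_{12}E_3+\frac Z{a_1a_2a_3},\\
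Z=2v_1v_2v_3+\sum_{\rm cyc}\Big\{\tfrac12k_1k_2v_3+\big[\tfrac12k_1k_2-2v_1v_2+\tfrac54(v_1k_2-k_1v_2)\big]\overline{J_3}\Big\}.
\end{gathered}
$$

Here $E_3=2\Lambda_C+\Lambda_N$, evaluated with ${\bf P}\to v_3$, ${\bf k}\to k_3$, $a_3=1$ and $t=a_1-a_2$. In the same variables, $\delta_{12}\cdot W_\Phi$ has transverse coefficient $[S-(4-\beta)/S]/w$ and longitudinal part $t$. The averages are

$$
\langle W_\Phi^2\rangle=26-2\pi^2,\qquad\langle W_\Phi\cdot\delta_{12}E_3\rangle=\tfrac94\pi^2-34,\qquad\Big\langle\frac{W_\Phi\cdot Z}{a_1a_2a_3}\Big\rangle=\tfrac32\pi^2-18 .
$$

Thus $\langle W_\Phi\cdot W_G\rangle=\frac{25}8\pi^2-47$. The residue $\frac N{24}\langle TW_\Phi^2+2NW_\Phi\cdot W_G\rangle$ completes the fourth row.

### 4. Remaining planar skeletons

Three gluon chords on a scalar loop with $j$ crossings have colour factor $\chi_j$:

$$
\chi_0=C^2,\quad\chi_1=C(C-\tfrac N2),\quad\chi_2=(C-\tfrac N2)^2,\quad\chi_3=(C-\tfrac N2)(C-N).
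$$

A four-gluon vertex attached in order to the loop gives $\frac{N^2}4(2\delta_{13}\delta_{24}-\delta_{12}\delta_{34}-\delta_{14}\delta_{23})$.

*Doubled triangle.* The integral is $\int B^3$, and the scalar passes through three or two vertices:

$$
R=-\frac{\pi^2}4\big(\chi_0+3\chi_1+3\chi_2+\chi_3+\tfrac34N^2\big).
$$

*Tetrahedron with a double edge.* Quartic vertices $a,b$ share a bubble, and $c,e$ are cubic. Removing the bubble leaves a finite two-loop integral. Each residue is the weight times that integral.

| Scalar loop | Weight | Integral |
|---|---|---|
| $acbe$ | $\frac32(\chi_2+\chi_3)$ | $4\mathcal X-2\mathcal K-\mathcal B=4-\frac{\pi^2}4$ |
| $abce$ | $\chi_1+2\chi_2+\chi_3$ | $\frac12\mathcal K-\mathcal X+\frac52\mathcal B=\frac{5\pi^2}8-1$ |
| $abc$ | $N(4C-\frac32N)$ | $4\mathcal X-2\mathcal K-\mathcal B=4-\frac{\pi^2}4$ |
| $ace$ | $\frac12N^2$ | $\mathcal X-\frac12\mathcal K+2\mathcal B=1+\frac{\pi^2}2$ |
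| $ab$ | $\frac34N^2$ | $2\mathcal X-\mathcal K+\mathcal B=2+\frac{\pi^2}4$ |

These integrals also test the subtraction of subdivergences, which cancel at order $g_3^6$ in the adjoint theory. Consider instead its $g_3^2\lambda^2$ term, in units of $d_AC_A(d_A+2)$. The insertion gives $2\mathcal S$, and gluon exchange gives $\frac12(4-\frac{\pi^2}4)$. With the mass counterterm, the poles of $-F$ are $-\frac1{16\epsilon^2}+\frac{32-\pi^2}{64\epsilon}$. This agrees with eq. (6.10) of [9].

*Wheel.* Let $r_1,\dots,r_4$ be the rim momenta and $(ij)=r_i\cdot r_j$. At fixed $r_2={\bf p}$ and $r_4={\bf q}$, the $r_1$ and $r_3$ integrals are triangles, with $\overline r=(q{\bf p}+p{\bf q})/S$ and $\overline{r^2}=pq$. A numerator $n$ has residue $\frac12\langle\overline n/(p^2q^2)\rangle$. Up to dihedral symmetry, we need

$$
\begin{gathered}
(11)(33)\to\tfrac{\pi^2}4,\qquad(11)(23),\ (24)^2\to\tfrac{\pi^2}8,\qquad(11)(24)\to1,\\
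(12)(34)\to\tfrac{\pi^2}8-\tfrac12,\qquad(13)(24)\to\tfrac{\pi^2}6-1,\qquad(12)(23),\ (12)(24)\to\tfrac{\pi^2}{16}+\tfrac14 .
\end{gathered}
$$

Set $j_i=r_i+r_{i-1}$, $u_i=2r_i-r_{i-1}$ and $v_i=2r_{i-1}-r_i$. The scalar loop passes through the hub with length five, four or three, or it follows the rim. In that order:

| Weight | Numerator | Value |
|---|---|---|
| $-(\chi_2+\chi_3)$ | $(u_1v_4)(j_2j_3)$ | $7$ |
| $-N(C-\frac N2)$ | $(u_1j_2)(v_3u_4)-(u_1v_3)(j_2j_4)+(u_1v_4)(j_2v_3)$ | $12-\frac{13\pi^2}{12}$ |
| $-\frac14N^2$ | $(u_1v_2)[(v_3u_4)+(j_3j_4)]-(u_1j_3)(v_2u_4)-(u_1v_3)(v_2j_4)+(u_1v_4)(v_2u_3)$ | $\frac{13}2+\frac{7\pi^2}6$ |
| $\frac1{16}N^2$ | $2(j_1j_3)(j_2j_4)-(j_1j_2)(j_3j_4)-(j_1j_4)(j_2j_3)$ | $-3-\frac{\pi^2}3$ |

### 5. The non-planar skeleton

Only the scalar hexagon with three crossed gluons has a non-zero colour factor. Its weight is $\chi_3/6$.

In position space, fix alternate vertices at $X_1,X_2,X_3$. Each of the other three vertices gives Fock's integral [17],

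$$
\int d^3z\prod_i\frac1{4\pi|z-X_i|}=-\frac{\ln S}{(4\pi)^2}+{\rm const}.
$$

The derivative at that vertex turns $\ln S$ into $U_j=(\partial_{j-1}-\partial_{j+1})\ln S$. The remaining integral is again of the form (A1), with a factor $(a_1a_2a_3)^2$.

Let $k_{ij}$ flow from fixed vertex $i$ to integrated vertex $j$, so that the $k_{ii}$ are the gluon momenta. The numerator is $n_1n_2n_3$, where

$$
n_i=2\rho_i+\delta_i,\qquad\rho_i=k_{i,i+1}\cdot(k_{i-1,i}-k_{i+1,i}),\qquad\delta_i=k_{i+1,i}^2-k_{i-1,i}^2 .
$$

Reflections of the hexagon permute the $n_i$ and reverse the sign of the $\delta_i$. Expanding $\prod_i(n_i-\delta_i)$ therefore shows that, under the integral,

$$
n_1n_2n_3=8\rho_1\rho_2\rho_3-3\delta_1\delta_2n_3 .
$$

The product $\rho_1\rho_2\rho_3$ becomes ${\rm Tr}[(\partial_1U_2)(\partial_2U_3)(\partial_3U_1)]$. For the second term we use $\partial_1^2\ln S=1/(a_2a_3)$. Let $\theta_3$ be the angle opposite $a_3$. After symmetrizing over the sides,

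$$
\begin{aligned}
\rho_1\rho_2\rho_3&\to\frac12\Big\langle\frac{6\sum_{i<j}a_ia_j-24A^2\sum_ia_i^{-2}}{S^2}\Big\rangle=\frac{9\pi^2}8-9,\\
\delta_1\delta_2n_3&\to\frac32\Big\langle\Big(1-\frac{3a_3}S\Big)\cos\theta_3\Big\rangle=\frac{3\pi^2}4-6 .
\end{aligned}
$$

Hence $R=\chi_3(\frac98\pi^2-9)$, which completes table I and eq. (5).

Because $\chi_3$ vanishes for the adjoint representation, we checked this graph separately. In terms of consecutive scalar momenta $p_i$, the numerator equals $64(p_1\cdot p_4)(p_2\cdot p_5)(p_3\cdot p_6)$ plus terms that cancel a propagator. The first part has zero residue. The planar remainder, evaluated in momentum space, gives the same $R$.

## Appendix B: Thermodynamics of the Abelian Higgs model

Here $d_A=d_R=C_R=T_R=1$ and $C_A=0$. Equations (4) and (5) give $\kappa_G=0$ and

$$
\kappa_\Phi=23-\frac{79\pi^2}{32},\qquad k_\Phi=\frac{81}{64}\kappa_\Phi .
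$$

The lower-order inputs are [5]

$$
\nu=\tfrac43,\qquad\mu_*=\frac{2e^{-1/2}}{3\pi x},\qquad F_3=\tfrac{97}{12}+\tfrac{\pi^2}3-\tfrac{22}3\ln2 .
$$

Thus $L=-\frac12\ln(ex/2)$ and $H=\frac{243\sqrt2}{128}[2L^2+(F_3-4)L]$. Equations (18) and (19) become

$$
\begin{aligned}
\eta_5&\simeq-\tfrac{81}{16}L^2-\big(k_\Phi-\tfrac{297}{32}\big)L,&\eta_6&\simeq-H+\tfrac{27}{32}\sqrt2\,L,\\
c_5&\simeq\tfrac{81}8L^2+(2k_\Phi-27)L,&c_6&\simeq\tfrac32H-\tfrac{27}2\sqrt2\,L,\\
q_5&\simeq\tfrac{81}4L^2+\big(4k_\Phi-\tfrac{81}8\big)L,&q_6&\simeq4H+\tfrac{1071}{32}\sqrt2\,L .
\end{aligned}
$$

The complete N⁵LO term of $\Omega$ is

$$
\Omega_5=-\frac{81}{16}L-\frac{2421}{128}+\frac{6399\pi^2}{4096}.
$$
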